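\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=2pt,topsep=3pt,label={\normalfont(\alph*)}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\TFT}{\mathbf{TFT}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}

\title{The Pushforward of Equivariant Topological Field Theories\\
by Counting Marked Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

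\begin{document}
\maketitle

\begin{abstract}
\noindent
Schweigert and Woike showed that a morphism $G\to H$ of finite groups turns
$G$-equivariant topological field theories into $H$-equivariant ones,
functorially and compatibly with composition. The case $H=1$ is the orbifold
construction. We give a short, self-contained proof. Marking a bundle over each
component of its base removes its automorphisms, so the pushforward becomes a
finite sum in which all terms have the same weight. The gluing law then follows
from one bijection of finite sets, and the composition law from another.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

A finite symmetry of a field theory is gauged by coupling the theory to
principal bundles and then summing over the bundles. For topological field
theories both steps have a precise meaning. The coupled theory is a
\emph{$G$-equivariant topological field theory} in the sense of Turaev
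\cite{Tu}, a symmetric monoidal functor on bordisms that carry $G$-bundles. The
sum was carried out for theories defined by a group cocycle in \cite{DW,FQ}, and
in dimension two in \cite{Ka,MS}. For three-dimensional state sums, a partial sum
along a group epimorphism appears in \cite[Appendix]{TV}.

The general result is due to Schweigert and Woike \cite{SW1}. Write $\TFT_G$ for
the category of $n$-dimensional $G$-equivariant theories over a field of
characteristic zero. For any $n\ge1$ and any morphism $\lambda:G\to H$ of finite
groups they construct a \emph{pushforward functor}
\[
\lambda_*:\TFT_G\longrightarrow\TFT_H ,
\qquad\text{with}\qquad
(\mu\lambda)_*\cong\mu_*\lambda_* .
\]
Its state spaces consist of parallel sections, and its linear maps are integrals
with respect to groupoid cardinality. For $H=1$ it gives the \emph{orbifold
theory} $Z/G$.

Their proof passes through a category of spans of groupoids equipped with vector
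bundles \cite{FHLT,Hau}. The functor into this category requires gluing by
homotopy pullbacks. The functor out of it is supplied by a theorem of Trova
\cite{Tr}, which rests on a comparison of left and right Kan extensions. The
composition law is derived for closed manifolds from a Fubini theorem for
groupoids, and the computation for general bordisms is omitted. The related
treatments \cite{SW2,Har,RS,FP} reach further, to extended theories or to
$\pi$-finite spaces, and they also work with spans. The direct argument of Freed
and Quinn for cocycle theories needs no spans, but it has to follow automorphism
groups through the gluing \cite[Lemma~2.4]{FQ}.

In each of these approaches the main work is caused by the automorphisms of
bundles. We remove the automorphisms before we sum. Choose a finite set $X$ that
meets every component of a bordism, and mark each $G$-bundle by one point above
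every $x\in X$. The pushforward is then $|G|^{-|X|}$ times a plain sum over marked
bundles, and the theorem reduces to two observations:
\begin{enumerate}[label=(\arabic*)]
\item A marked bundle on a glued bordism is the same as a pair of matching marked
bundles on the pieces (Lemma~\ref{lem:glue}). This gives the gluing law, and with
it the functor $\lambda_*$ (Theorem~\ref{thm:push}).
\item A marked $G$-bundle determines its associated $H$-bundle, and the markings
of the latter are parametrized by $H^X$ (Lemma~\ref{lem:tower}). This gives the
composition law (Theorem~\ref{thm:comp}). The isomorphism just regards a function
of a composite $gf$ as a function of $g$ and $f$, so its coherence is the
associativity of composition.
\end{enumerate}
Beyond these we use only standard facts about covering spaces and classifying
spaces. No spans, homotopy pullbacks, Kan extensions or Fubini theorem enter the
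proof, and no result of \cite{SW1} or \cite{Tr} is used.
Proposition~\ref{prop:compare} checks that our functor is the one of \cite{SW1},
with the same normalization.

The theorem and its formulae belong to \cite{SW1}. Invariant sections and sums
over bundles with a prescribed boundary go back to \cite{FQ}. Rigidifying by base
points is classical as well. It underlies the factor $1/|G|$ in \cite{DW} and the
van Kampen theorem for groupoids \cite{Br}, and it is used for Dijkgraaf--Witten
theory in \cite{Ye,To,FM}. Our contribution is to show that this device suffices
for an arbitrary theory and an arbitrary group morphism, including the
composition law and its coherence.

\section{Equivariant topological field theories and principal bundles}

In this section we fix the language. Throughout, $n\ge1$, the field $K$ has
characteristic zero, and
\[
G\xrightarrow{\ \lambda\ }H\xrightarrow{\ \mu\ }J
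\]
are morphisms of finite groups. Manifolds are smooth, compact and oriented. A
\emph{$G$-bundle} is a principal right $G$-bundle over a manifold. In particular
it is a covering space.

\subsection{Lifts of bundles}

\begin{definition}[Lift]
Let $P$ be a $G$-bundle and $Q$ an $H$-bundle. A \emph{$\lambda$-map} $f:P\to Q$
is a continuous map that covers an orientation-preserving diffeomorphism of the
bases and satisfies $f(pa)=f(p)\lambda(a)$ for $a\in G$. We also call $f$ a
\emph{lift} of $Q$. An \emph{isomorphism} of $G$-bundles is an $\id_G$-map, and
an isomorphism of lifts $f\to f'$ is an isomorphism $u$ with $f'u=f$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Two $\lambda$-maps $P\to Q$ that cover the same diffeomorphism are equal if
they agree at one point above each component of the base.
\item Over a given manifold there are finitely many $G$-bundles, up to
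isomorphisms covering the identity.
\item Every $G$-bundle is the source of a $\lambda$-map covering the identity. If
$f:P\to Q$ is a $\lambda$-map and $k:P\to R$ is a $\mu\lambda$-map, there is a
unique $\mu$-map $g:Q\to R$ with $gf=k$. In particular, two $\lambda$-maps out of
$P$ differ by a unique isomorphism of their targets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The points of the base above which the maps agree form an open and closed set.

(b) Bundles are classified by their holonomy. A compact manifold has finitely
many components, each with finitely generated fundamental group.

(c) For the first claim take $P\to P\times_GH$, $p\mapsto[p,1]$. For the second,
every point of $Q$ has the form $f(p)h$, and we are forced to put
$g(f(p)h)=k(p)\mu(h)$. The pair $(p,h)$ is unique up to
$(p,h)\mapsto(pa,\lambda(a)^{-1}h)$, which does not change the right-hand side.
Local sections of $P$ show that $g$ is continuous. The last claim is the case
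$\mu=\id_H$.
\end{proof}

\subsection{The bordism category}

\begin{definition}[Equivariant topological field theory]
The objects of $\Cob_G(n)$ are $G$-bundles over closed $(n-1)$-manifolds. A
\emph{$G$-bordism} $B=(B,i_0,i_1):P_0\to P_1$ is a $G$-bundle $B$ over an
$n$-dimensional bordism, with isomorphisms $i_0$ and $i_1$ of $P_0$ and $P_1$
onto the parts of $B$ above the incoming and the outgoing boundary. Morphisms are
$G$-bordisms up to isomorphisms commuting with $i_0$ and $i_1$. Composition is
gluing, and the tensor product is disjoint union. We write $\TFT_G$ for the
category of symmetric monoidal functors $\Cob_G(n)\to\Vect_K$ and monoidal
natural transformations.
\end{definition}

An isomorphism $u:P\to P'$ defines the morphism $(P'\times[0,1],u,\id)$, which we
also denote by $u$. The identities, associators, unitors and symmetries of
$\Cob_G(n)$ are of this form. Absorbing cylinders into collars gives
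\begin{equation}\label{eq:cyl}
u_1\circ(B,i_0,i_1)\circ u_0=(B,\,i_0u_0,\,i_1u_1^{-1}).
\end{equation}

In \cite{SW1}, following \cite{Tu}, manifolds carry maps to $BG$ instead of
bundles, and a theory must take equal values on maps that are homotopic relative
to the boundary. Such a theory is a symmetric monoidal functor on the category
$hG\text{-}\Cob(n)$ of bordisms with maps to $BG$ in which these maps are
identified. It is well known that the two descriptions agree. We include the
argument.

\begin{proposition}\label{prop:dict}
Pulling back $EG\to BG$ is a symmetric monoidal equivalence
$hG\text{-}\Cob(n)\to\Cob_G(n)$.
\end{proposition}

\begin{proof}
By homotopy lifting, maps that are homotopic relative to the boundary have
pullbacks that are isomorphic relative to the boundary. So the functor is well
defined, and it respects gluing and disjoint union.

Let $B$ be a $G$-bundle over a manifold $M$. A map $\psi:M\to BG$ together with an
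isomorphism $B\cong\psi^*EG$ over $M$ is the same as an equivariant map
$B\to EG$, that is, a section of $B\times_GEG\to M$. This bundle has contractible
fibres. Hence every section over $\partial M$ extends to $M$, uniquely up to
homotopy relative to $\partial M$. Existence for closed $(n-1)$-manifolds gives
essential surjectivity, existence for bordisms gives fullness, and uniqueness
gives faithfulness.
\end{proof}

\section{Marked extensions and two bijections}

We now introduce the finite sets over which we will sum. No field theory appears
in this section.

\subsection{Marked extensions}

\begin{definition}[Extension]
Let $C=(C,j_0,j_1):Q_0\to Q_1$ be an $H$-bordism over $M$, and let $f:P\to Q_1$ be
a lift. An \emph{extension of $f$ over $C$} is a triple $(B,F,i)$ consisting of a
$G$-bundle $B$ over $M$, a $\lambda$-map $F:B\to C$ covering the identity, and an
isomorphism $i$ of $P$ onto the outgoing part of $B$, such that
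\[
Fi=j_1f .
\]
An isomorphism of extensions is a bundle isomorphism commuting with $F$ and $i$.
\end{definition}

We often write $B$ for the triple. Let $B_0$ be the incoming part of $B$. Then an
extension provides a $G$-bordism and a lift of $Q_0$,
\[
B:B_0\longrightarrow P,\qquad F_0:=j_0^{-1}F|_{B_0}:B_0\longrightarrow Q_0 .
\]

\begin{definition}[Marked extension]
A \emph{base set} of $M$ is a finite set $X$ of interior points that meets every
component. A \emph{marking} of an extension $B$ is a choice of a point $b_x\in B$
above each $x\in X$. Isomorphisms of marked extensions must preserve these
points. We write $E_X(C,f)$ for the set of isomorphism classes of marked
extensions of $f$ over $C$. Sums and disjoint unions indexed by this set run
through chosen representatives.
\end{definition}

\begin{lemma}[Rigidity]\label{lem:rigid}
A marked extension has no non-trivial automorphisms, and $E_X(C,f)$ is finite. If
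$\phi$ is a function from isomorphism classes of unmarked extensions to a
$K$-vector space, then
\begin{equation}\label{eq:weights}
\frac1{|G|^{|X|}}\sum_{B\in E_X(C,f)}\phi(B)=\sum_{[B]}\frac{\phi(B)}{|\Aut B|},
\end{equation}
where the right-hand side refers to unmarked extensions. In particular, the
left-hand side does not depend on $X$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:basic}(a). By
Lemma~\ref{lem:basic}(a) and (b) there are finitely many choices for $B$, $F$,
$i$ and the marking. By the first claim, $\Aut B$ acts freely on the $|G|^{|X|}$
markings of $B$. So exactly $|G|^{|X|}/|\Aut B|$ elements of $E_X(C,f)$ lie above
$[B]$.
\end{proof}

\subsection{Gluing bordisms and composing group morphisms}

\begin{lemma}[First bijection]\label{lem:glue}
Let $C:Q_0\to Q_1$ and $C':Q_1\to Q_2$ be $H$-bordisms over $M$ and $M'$, with
base sets $X$ and $X'$, and let $f$ be a lift of $Q_2$. Then gluing is a bijection
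\[
\coprod_{(B',F')\in E_{X'}(C',f)}E_X(C,F'_0)\longrightarrow
E_{X\sqcup X'}(C'\circ C,f),\qquad (B',B)\longmapsto B'\circ B .
\]
\end{lemma}

\begin{proof}
Cut a marked extension over $C'\circ C$ into its pieces above $M$ and $M'$. The
piece above $M'$ is isomorphic to exactly one representative $B'$, and by rigidity
the isomorphism is unique. It identifies $B'_0$ with the outgoing part of the
piece above $M$, which thereby becomes a marked extension $B$ of $F'_0$. Since the
identification is unique, isomorphic marked extensions yield the same $B'$ and
isomorphic $B$. The resulting map is inverse to gluing.
\end{proof}

\begin{lemma}[Second bijection]\label{lem:tower}
Let $D:R_0\to R_1$ be a $J$-bordism over $M$, with base set $X$. Let $f:P\to Q$ be
a $\lambda$-map and $g:Q\to R_1$ a $\mu$-map. Then the map
\[
\coprod_{(C,\Gamma)\in E_X(D,g)}E_X(C,f)\longrightarrow E_X(D,gf)\times H^X,
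\qquad
\big((C,\Gamma),(B,F)\big)\longmapsto\big((B,\Gamma F),(h_x)_{x\in X}\big)
\]
is a bijection. Here $h_x$ compares the markings of $B$ and $C$ by
$c_x=F(b_x)h_x$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:basic}(c) throughout. Let $l$ be the identification of $R_1$
with the outgoing part of $D$.

For surjectivity, let a marked extension $(B,\Psi,i)$ of $gf$ and a family $(h_x)$
be given. Choose a $\lambda$-map $F:B\to C$ over $M$. There is a $\mu$-map
$\Gamma:C\to D$ with $\Gamma F=\Psi$, and an isomorphism $j$ of $Q$ onto the
outgoing part of $C$ with $jf=Fi$. From $\Gamma jf=\Psi i=lgf$ we get
$\Gamma j=lg$. So $(C,\Gamma,j)$, marked by the points $F(b_x)h_x$, is a marked
extension of $g$, and we may replace it by its representative. Then $(B,F,i)$ is a
marked extension of $f$ over $C$, and the pair has the required image.

For injectivity, suppose that $(C,B)$ and $(C',B')$ have the same image, and let
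$u:B\to B'$ be an isomorphism of marked extensions of $gf$. Let $v:C\to C'$ be the
isomorphism with $vF=F'u$. The equations $\Gamma'vF=\Gamma F$ and $vjf=j'f$ give
$\Gamma'v=\Gamma$ and $vj=j'$. Moreover $v(c_x)=F'(b'_x)h_x=c'_x$. So $v$ is an
isomorphism between representatives. Hence $C=C'$, and $v=\id$ by rigidity. Now
$F=F'u$, so $B$ and $B'$ define the same element of $E_X(C,f)$.
\end{proof}

\section{The pushforward and the orbifold construction}

\subsection{Definition and properties}

\begin{definition}[Pushforward]\label{def:push}
Let $Z\in\TFT_G$. For an object $Q$ of $\Cob_H(n)$, let $\lambda_*Z(Q)$ be the
vector space of families $s$ that assign a vector $s(f)\in Z(P)$ to each lift
$f:P\to Q$ and are \emph{parallel}, meaning that
\begin{equation}\label{eq:par}
s(fu^{-1})=Z(u)\,s(f)\qquad\text{for every isomorphism }u:P\to P'.
\end{equation}
For an $H$-bordism $C:Q_0\to Q_1$ with base set $X$, for $s\in\lambda_*Z(Q_0)$ and
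for a lift $f$ of $Q_1$, put
\begin{equation}\label{eq:push}
\big(\lambda_*Z(C)\,s\big)(f):=\frac1{|G|^{|X|}}
\sum_{(B,F)\in E_X(C,f)}Z(B)\,s(F_0).
\end{equation}
\end{definition}

By Lemma~\ref{lem:basic}, $Q$ has finitely many lifts up to isomorphism.
Evaluation at representatives therefore gives
\begin{equation}\label{eq:states}
\lambda_*Z(Q)\cong\bigoplus_{[f:P\to Q]}Z(P)^{\Aut f}.
\end{equation}

\begin{theorem}[Pushforward functor]\label{thm:push}
Definition~\ref{def:push} yields a functor $\lambda_*:\TFT_G\to\TFT_H$.
\end{theorem}

\begin{proof}
Write $W=\lambda_*Z$.
\begin{enumerate}[label=(\roman*)]
\item \emph{$W(C)$ is well defined.} Let $(B,F)\to(\tilde B,\tilde F)$ be an
isomorphism of unmarked extensions, with restriction $u_0$ to the incoming parts.
Then $\tilde F_0=F_0u_0^{-1}$, and $\tilde B\circ u_0=B$ by \eqref{eq:cyl}. Hence
\[
Z(\tilde B)s(\tilde F_0)=Z(\tilde B)Z(u_0)s(F_0)=Z(B)s(F_0).
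\]
So the summand in \eqref{eq:push} depends only on the unmarked isomorphism class,
and by Lemma~\ref{lem:rigid} the result does not depend on $X$. An isomorphism of
$H$-bordisms transports base sets and marked extensions without changing the
summands, so only the morphism defined by $C$ matters. Finally, $i\mapsto iu^{-1}$
is a bijection $E_X(C,f)\to E_X(C,fu^{-1})$ that replaces $B$ by $u\circ B$. Thus
$W(C)s$ is parallel.

\item \emph{Cylinders.} For an isomorphism $v:Q_0\to Q_1$ we claim that
\begin{equation}\label{eq:iso}
\big(W(v)s\big)(f)=s(v^{-1}f).
\end{equation}
Both sides are parallel in $f$, so we may assume that $f:P\to Q_1$ covers the
identity. By path lifting, every extension of $f$ over the cylinder is isomorphic
to $f\times\id:P\times[0,1]\to Q_1\times[0,1]$ in exactly one way. This extension
has $Z(B)=\id$ and $F_0=v^{-1}f$, so \eqref{eq:weights} gives the claim. In
particular, $W$ preserves identities.

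\item \emph{Gluing.} By Lemma~\ref{lem:glue} and $Z(B')Z(B)=Z(B'\circ B)$,
\begin{align*}
\big(W(C')W(C)s\big)(f)
&=\frac1{|G|^{|X'|+|X|}}\sum_{B'\in E_{X'}(C',f)}\ \sum_{B\in E_X(C,F'_0)}
Z(B')Z(B)s(F_0)\\
&=\big(W(C'\circ C)s\big)(f).
\end{align*}

\item \emph{Monoidal structure.} We have $W(\emptyset)=Z(\emptyset)\cong K$. Every
lift of $Q\sqcup Q'$ is isomorphic to one of the form $f\sqcup f'$, and the
isomorphisms between such lifts are the maps $u\sqcup u'$. Using the monoidal
structure of $Z$, we can therefore define $W(Q)\otimes W(Q')\to W(Q\sqcup Q')$ by
\[
(s\otimes s')(f\sqcup f')=s(f)\otimes s'(f').
\]
This map is bijective by \eqref{eq:states}, since
$V^A\otimes V'^{A'}=(V\otimes V')^{A\times A'}$ for representations $V$ of $A$ and
$V'$ of $A'$. It is natural because
\[
E_{X\sqcup X'}(C\sqcup C',f\sqcup f')=E_X(C,f)\times E_{X'}(C',f').
\]
If isomorphisms $u,v$ and lifts $f,\tilde f$ satisfy $vf=\tilde fu$, then
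\eqref{eq:iso} and \eqref{eq:par} give $(W(v)s)(\tilde f)=Z(u)s(f)$. This applies
when $u$ and $v$ are the associators, unitors or symmetries of the two bordism
categories. Hence each coherence axiom for $W$, evaluated on a disjoint union of
lifts, is the same axiom for $Z$.

\item \emph{Functoriality in $Z$.} A morphism $\tau:Z\to Z'$ sends $s$ to the
family $(f:P\to Q)\mapsto\tau_P\,s(f)$. This respects \eqref{eq:par}, each summand
of \eqref{eq:push}, and the maps in (iv). It also respects identities and
composition of the morphisms $\tau$. \qedhere
\end{enumerate}
\end{proof}

The following comparison is not needed for any of our proofs. It shows that we
have recovered the functor of \cite{SW1} together with its explicit description.

\begin{proposition}\label{prop:compare}
The pushforward satisfies
\begin{equation}\label{eq:integral}
\big(\lambda_*Z(C)s\big)(f)=\sum_{[B,F,i]}\frac{Z(B)\,s(F_0)}{|\Aut(B,F,i)|},
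\end{equation}
where the sum runs over the isomorphism classes of extensions of $f$ over $C$.
Under the equivalence of Proposition~\ref{prop:dict}, it is the pushforward of
\cite[Section~4.1]{SW1}.
\end{proposition}

\begin{proof}
The formula is \eqref{eq:weights}. In \cite{SW1} the state space consists of the
parallel sections of $Z$ over a homotopy fibre of the functor that $\lambda$
induces on groupoids of maps to $BG$ and $BH$. On bundles this functor is
$P\mapsto P\times_GH$. By Lemma~\ref{lem:basic}(c), an isomorphism
$P\times_GH\to Q$ is the same as a $\lambda$-map $P\to Q$. So the homotopy fibre
is equivalent to the groupoid of lifts. The cylinder carrying a homotopy becomes
the cylinder of the corresponding bundle isomorphism, so the parallel sections are
those of \eqref{eq:par}.

The value on a bordism is defined there as an integral with respect to groupoid
cardinality, that is, a sum over isomorphism classes with weights $1/|\Aut|$. It
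runs over lifts $F:B\to C$ together with an isomorphism $\gamma$ from the outgoing
part of $F$ to $f$, and the integrand is $Z(\gamma)Z(B)s(F_0)$. These data are the
extensions of $f$, with $i=\gamma^{-1}$. By \eqref{eq:cyl}, the integrand is the
numerator in \eqref{eq:integral}.
\end{proof}

For $H=1$ the lifts of a manifold are just the $G$-bundles over it. Equations
\eqref{eq:states} and \eqref{eq:integral} then specialize as follows.

\begin{corollary}[Orbifold theory]
The pushforward $Z/G$ of $Z\in\TFT_G$ along $G\to1$ is an ordinary topological
field theory. For a closed $(n-1)$-manifold $\Sigma$ and a closed $n$-manifold $M$,
\[
\frac ZG(\Sigma)\cong\bigoplus_{[P\to\Sigma]}Z(P)^{\Aut P},
\qquad
\frac ZG(M)=\sum_{[B\to M]}\frac{Z(B)}{|\Aut B|}.
\]
\end{corollary}

\begin{example}[Dimension two]
Let $n=2$, and let $\mathfrak A_a$ be the value of $Z$ on the circle with holonomy
$a\in G$. Then $(Z/G)(S^1)$ consists of the conjugation-equivariant families
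$s(a)\in\mathfrak A_a$. Over the pair of pants, the extensions of the bundle with
holonomy $c$ have no non-trivial automorphisms and are classified by the pairs
$(a,b)$ with $ab=c$. Over the cylinder with two incoming circles, the extensions
marked at one point are classified by their holonomy. So the product and the
pairing $\kappa$ of the orbifold theory are
\[
(ss')(c)=\sum_{ab=c}s(a)s'(b),
\qquad
\kappa(s,s')=\frac1{|G|}\sum_{a\in G}\kappa\big(s(a),s'(a^{-1})\big).
\]
This is the orbifold Frobenius algebra of \cite{Ka} and \cite[Section~4.2]{SW1}.
\end{example}

\subsection{The composition law}

\begin{theorem}[Composition law]\label{thm:comp}
There are isomorphisms of equivariant theories, natural in $Z\in\TFT_G$,
\begin{align*}
\theta&:(\mu\lambda)_*Z\longrightarrow\mu_*\lambda_*Z,
& (\theta s)(g)(f)&=s(gf),\\
\varepsilon&:(\id_G)_*Z\longrightarrow Z,
& \varepsilon s&=s(\id).
\end{align*}
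They satisfy the associativity and unit axioms. Thus $G\mapsto\TFT_G$ and
$\lambda\mapsto\lambda_*$ define a weak 2-functor on the category of finite groups.
\end{theorem}

\begin{proof}
Write $W=\lambda_*Z$.
\begin{enumerate}[label=(\roman*)]
\item \emph{$\theta$ is bijective on state spaces.} By \eqref{eq:iso}, an element
of $\mu_*W(R)$ is a family of vectors $t(g)(f)\in Z(P)$, indexed by pairs of a
$\lambda$-map $f:P\to Q$ and a $\mu$-map $g:Q\to R$, such that
\[
t(g)(fu^{-1})=Z(u)\,t(g)(f),\qquad t(gv^{-1})(vf)=t(g)(f)
\]
for all isomorphisms $u$ out of $P$ and $v$ out of $Q$. By
Lemma~\ref{lem:basic}(c), every $\mu\lambda$-map factors as $gf$, and its other
factorizations are the pairs $(gv^{-1},vf)$. So the second condition says that
$t(g)(f)=s(gf)$ for a unique family $s$. The first condition says that $s$ is
parallel.

\item \emph{$\theta$ commutes with bordisms.} Let $D$ be a $J$-bordism with base
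set $X$. We apply \eqref{eq:push} twice and then Lemma~\ref{lem:tower}, noting
that $\Gamma_0F_0=(\Gamma F)_0$:
\begin{align*}
\big(\mu_*W(D)\,\theta s\big)(g)(f)
&=\frac1{|H|^{|X|}|G|^{|X|}}
\sum_{(C,\Gamma)\in E_X(D,g)}\ \sum_{(B,F)\in E_X(C,f)}Z(B)\,s(\Gamma_0F_0)\\
&=\frac1{|G|^{|X|}}\sum_{(B,\Psi)\in E_X(D,gf)}Z(B)\,s(\Psi_0)\\
&=\big((\mu\lambda)_*Z(D)\,s\big)(gf).
\end{align*}
The defining formula shows that $\theta$ is monoidal and natural in $Z$.

\item \emph{The unit.} For $\lambda=\id_G$ every lift is an isomorphism, and
$s(f)=Z(f^{-1})s(\id)$. So $\varepsilon$ is bijective. Every extension of the
identity over a bordism $C$ is isomorphic to $\id_C$ in exactly one way. By
\eqref{eq:weights}, therefore, $((\id_G)_*Z(C)s)(\id)=Z(C)s(\id)$. Monoidality and
naturality in $Z$ again follow from the defining formula.

\item \emph{Coherence.} Let $\nu$ be a group morphism with source $J$. The two
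composites $(\nu\mu\lambda)_*Z\to\nu_*\mu_*\lambda_*Z$ built from $\theta$ both
send $s$ to the family $(k,g,f)\mapsto s(kgf)$. The unit axioms are the equations
$(\theta s)(\id)(f)=s(f)$ and $(\theta s)(g)(\id)=s(g)$. \qedhere
\end{enumerate}
\end{proof}

\begin{corollary}
The orbifold construction $\TFT_G\to\TFT_1$ is essentially surjective. For every
$\lambda:G\to H$ and $Z\in\TFT_G$ we have $(\lambda_*Z)/H\cong Z/G$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:comp} to $1\to G\to1$ and to $G\to H\to1$.
\end{proof}

\begin{remark}
We have divided only by $|G|$, by $|H|$, and by divisors of their powers. The
proofs therefore hold over any field in which the orders of the groups are
invertible.
\end{remark}

\end{document}
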